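# Perfect simulation and finitary coding of infinite-range particle systems: a short proof by rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galves, Garcia and Löcherbach showed that a high-noise multicolour particle system on $\mathbb Z^d$ with infinite-range interactions can be perfectly simulated and is exponentially ergodic. They also showed that its invariant measure has a finitary coding from a finite-valued i.i.d. field. We give a short, self-contained proof of all these statements. Termination, uniqueness and convergence follow from a single one-step inequality. The coding comes from rounding down the weights of a monotone coupling on a finite set. It needs no entropy estimates and no counting or transport of random bits.

## 1. The theorem

Let $A$ be a finite set of colours and let $\Omega=A^{\mathbb Z^d}$. Write $\eta^{i,a}$ for $\eta\in\Omega$ with site $i$ recoloured $a$. Let $V_i(k)$ be the $\ell^1$-ball of radius $k$ about $i$, with $V_i(-1)=\emptyset$.

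Site $i$ takes colour $a$ at rate $M_i\,p_i(a|\eta)$. Here $0<M_i<\infty$, and $p_i(\cdot|\eta)$ is a probability vector depending continuously on $\eta$. For local functions $g$, put
$$Lg(\eta)=\sum_i M_i\sum_a p_i(a|\eta)\,[g(\eta^{i,a})-g(\eta)].$$
A Markov process *has generator $L$* if, from every initial law, its laws $\nu_t$ satisfy
$$\nu_t(g)=\nu_0(g)+\int_0^t\nu_s(Lg)\,ds\qquad\text{for all local }g.\tag{1}$$

For $k\ge-1$ define
$$\underline p_i^{\,k}(a|\eta)=\inf\{p_i(a|\zeta):\zeta=\eta\text{ on }V_i(k)\},\qquad \alpha_i(k)=\min_\eta\sum_a\underline p_i^{\,k}(a|\eta).$$
Set $\lambda_i(k)=\alpha_i(k)-\alpha_i(k-1)$, with $\alpha_i(-2)=0$. Continuity and compactness give $\alpha_i(k)\uparrow1$, so $\lambda_i$ is a probability distribution. These are the weights $\lambda_i$ of [1], whose $\alpha_i$ is $M_i$ times ours. The hypothesis of [1] is
$$\gamma:=\sup_i\gamma_i<1,\qquad\text{where }\gamma_i=\sum_{k\ge0}|V_i(k)|\,\lambda_i(k).\tag{H}$$

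A *decomposition* is a family of probability vectors $p_i^k(\cdot|\eta)$, each depending only on $\eta|_{V_i(k)}$, such that
$$p_i=\sum_{k\ge-1}\lambda_i(k)\,p_i^k.\tag{2}$$

**The sampler** (Algorithms 3 and 4 of [1]). Fix a decomposition and a finite set $F$. Write $M(C)=\sum_{i\in C}M_i$.

* *Backward sketch.* Start with $C=F$. While $C\neq\emptyset$, choose $I\in C$ with probability $M_I/M(C)$, choose $K$ with law $\lambda_I$, and replace $C$ by
$$C'=(C\setminus\{I\})\cup V_I(K).$$
Let $N$ be the number of steps.
* *Forward colouring.* Go through the pairs $(I,K)$ in reverse order. Each time, recolour $I$ with a fresh sample from $p_I^K$, given the current colours on $V_I(K)$. Output the colours on $F$.

**The trajectory sampler** on $[0,t]$ adds a clock. The clock starts at $t$ and, before each step, decreases by an exponential variable of rate $M(C)$. Sites of $F$ are not removed from $C$ at positive times. In the forward colouring, each recolouring takes place at the time of its step. Algorithms 1–4 of [1] form the *variant* in which no site at all is removed at positive times.

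A *finitary coding* of a measure $\mu$ from an i.i.d. field is a measurable map $f$ that commutes with translations and sends the law of the field to $\mu$, with the following property. For almost every input $y$ there is a finite set such that $f(y')(0)=f(y)(0)$ whenever $y'=y$ on that set.

Let $\|\nu-\nu'\|_F$ be the total variation distance between the marginals on $F$. Put
$$\varepsilon=\inf_iM_i(1-\gamma_i)\ \ge\ (1-\gamma)\inf_iM_i.$$

**Theorem 1.** *Assume* (H).

**(a)** *A decomposition exists. Parts* (b)–(d) *hold for every decomposition.*

**(b)** *The sketch stops almost surely, and $\mathbb EN\le|F|/(1-\gamma)$.*

**(c)** *There is a Markov process with generator $L$, unique in law. It has a unique invariant probability measure $\mu$, and the sampler outputs the marginal of $\mu$ on $F$. From every initial law, $\nu_t\to\mu$ weakly and*
$$\|\nu_t-\mu\|_F\le|F|e^{-\varepsilon t}.$$
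*In particular, convergence is exponential if $\inf_iM_i>0$.*

**(d)** *The trajectory sampler stops almost surely and outputs the stationary process on $F\times[0,t]$. So does the variant, if $\sup_iM_i<\infty$.*

**(e)** *If the rates are translation invariant, then $\mu$ has a finitary coding from the uniform i.i.d. field on $4|A|+4$ letters.*

This covers Theorems 1–4 of [1]. The side conditions in (c), (d) and (e) are not written in the statements of [1], but the proofs there use them. Section 6 shows that each of the three conclusions can fail without its side condition.

## 2. Previous proofs and what is new

**Simulation.** Decompositions such as (2) go back to Kalikow [11]. In [1], the kernels $p_i^k$ are built in two stages, ending in an explicit double sum. Termination and convergence are proved using a stochastic integral equation for a set-valued process, a non-explosion argument, Gronwall's lemma and a coupling.

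Galves, Garcia, Löcherbach and Orlandi [2] extend the simulation theorem to real-valued colours, assuming explicitly that $0<\inf M_i\le\sup M_i<\infty$. For the long-range Ising model at very high temperature, Faipeur [10] obtains polynomial tails for a coding from marked Poisson processes.

**Coding from a finite alphabet.** The proof in [1] first codes from piles of uniform variables and then from piles of bits. It bounds the mean number of bits used through the Knuth–Yao theorem, an entropy estimate and Wald's inequality. For the final step it refers to the construction of van den Berg and Steif [3], which moves unused bits between sites. Transport of bits also underlies [4, 5, 6].

The strongest general result is due to Meyerovitch and Spinka [7, Theorem 1.1]. Every finite-valued finitary factor of an i.i.d. process on a countable amenable group is a finitary factor of a finite-valued i.i.d. process of nearly the same entropy. Quoting it is the quickest existing route to (e). Its proof, however, goes through a relative version of Smorodinsky's finitary isomorphism theorem.

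**What is new.** The contribution is the proof.

1. The main new step is Lemma 4. It shows that a monotone coupling can be rounded down without losing the domination needed at the next scale. The same finite letters can therefore be reused at every scale, and the errors need only tend to zero. The coding then uses nothing quantitative about the sampler, only that it stops.
2. The decomposition is obtained by choosing points on line segments.
3. One induction (Lemma 2) proves uniqueness of the process and exponential convergence together. Parts (b) and (c) need neither a separate non-explosion argument nor an upper bound on the $M_i$.

**Borrowed ideas.** Section 3.4 is Harris's graphical construction, in the "clan of ancestors" form of [12]. The drift bound for $\mathbb EN$ appears in [1, Lemma 3], where it is used to count bits. Markers and partial assignments on growing blocks go back to Keane and Smorodinsky [13].

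Monotone couplings along nested partitions are used by Timár [8] and, with undecided symbols, by Spinka [9]. Those constructions draw fresh continuous randomness at each scale. An earlier version of [8] also gave a finite-alphabet argument for two models, by way of codings that use a finite expected number of bits.

No result from these papers is used below. We do not recover the entropy bound of [7], and we claim no tail bound for the coding radius.

## 3. Perfect simulation: proof of (a)–(d)

### 3.1 The decomposition

Fix $i$ and $\eta$ and drop them from the notation. Starting from $q_{-2}=0$, we construct increasing vectors $q_k\le\underline p^{\,k}$ of total mass $\alpha(k)$.

Suppose $q_{k-1}$ is given. Since $\underline p^{\,k}$ increases with $k$, we have $q_{k-1}\le\underline p^{\,k}$. The first vector has mass at most $\alpha(k)$, and the second has mass at least $\alpha(k)$. Let $q_k$ be the point of mass $\alpha(k)$ on the segment joining them. By induction, $q_k$ depends only on $\eta|_{V_i(k)}$.

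Since $q_k\le p$ and $\alpha(k)\to1$, we have $q_k\uparrow p$. So (2) holds with $p^k=(q_k-q_{k-1})/\lambda(k)$, where we take $p^k$ uniform if $\lambda(k)=0$. This proves (a).

### 3.2 The sketch stops

One step from $C\ne\emptyset$ gives $|C'|\le|C|-1+|V_I(K)|$. Hence
$$\mathbb E|C'|\le|C|-\frac1{M(C)}\sum_{i\in C}M_i(1-\gamma_i).\tag{3}$$
The right side is at most $|C|-(1-\gamma)$. Let $C_n$ be the set after $n$ steps, with $C_n=\emptyset$ for $n\ge N$. Then
$$(1-\gamma)\,\mathbb P(N>n)\le\mathbb E|C_n|-\mathbb E|C_{n+1}|.$$
Summing over $n\geq 0$ proves (b).

### 3.3 Uniqueness and convergence

**Lemma 2.** *Let $(\nu_t)$ and $(\nu'_t)$ be families of probability measures satisfying* (1). *Put $\delta(C,t)=\|\nu_t-\nu'_t\|_C$ and $D=\sup_C\delta(C,0)\le1$. Then for every finite $C$,*
$$\delta(C,t)\le D|C|e^{-\varepsilon t}\qquad\text{and}\qquad\lim_{t\to\infty}\delta(C,t)=0.$$

*Proof.* Let $C\neq\emptyset$ and $m=M(C)$, and let $g:\Omega\to[0,1]$ depend only on $C$. The function
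$$g_{i,k}(\eta)=\sum_ap_i^k(a|\eta)\,g(\eta^{i,a})$$
takes values in $[0,1]$ and depends only on $(C\setminus\{i\})\cup V_i(k)$. By (2), we have $Lg=m(\mathbb E g_{I,K}-g)$, where $\mathbb E$ averages over one step of the sketch from $C$. Solving the linear equation (1) gives
$$\nu_t(g)=e^{-mt}\nu_0(g)+\int_0^tme^{-ms}\,\mathbb E\,\nu_{t-s}(g_{I,K})\,ds.$$
Subtract the same identity for $\nu'$ and take the supremum over $g$:
$$\delta(C,t)\le De^{-mt}+\int_0^tme^{-ms}\,\mathbb E\,\delta(C',t-s)\,ds.\tag{4}$$

Let $\mathbb P_C$ refer to the sketch started from $C$. We claim that for all $C$, $t$ and $n$,
$$\delta(C,t)\le D|C|e^{-\varepsilon t}+\mathbb P_C(N>n).$$
This is trivial if $C=\emptyset$ or $n=0$. Assume it for $n$ and insert it into (4). By (3), $m\,\mathbb E|C'|\le(m-\varepsilon)|C|$, so
$$\delta(C,t)\le De^{-mt}+D|C|\,(e^{-\varepsilon t}-e^{-mt})+\mathbb P_C(N>n+1).$$
Since $|C|\ge1$, this gives the claim for $n+1$. Letting $n\to\infty$ and using (b) proves the first assertion.

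The second assertion needs an argument only if $\varepsilon=0$. Put $\bar\delta(C)=\limsup_{t\to\infty}\delta(C,t)$. The reverse Fatou lemma applied to (4) gives $\bar\delta(C)\le\mathbb E\bar\delta(C')$. Iterating, $\bar\delta(C)\le\mathbb P_C(N>n)\to0$. ∎

### 3.4 Existence and exactness

Put independent Poisson processes of rates $M_i$ on the lines $\{i\}\times\mathbb R$, and call their points *rings*. Give each ring at $i$ two independent marks: a range $K$ with law $\lambda_i$, and a uniform variable $U\in[0,1]$. Almost surely all ring times are distinct. The *parents* of a ring $(i,s)$ are the last rings strictly before time $s$ at the sites of $V_i(K)$.

To *explore from $(F,t)$*, start with $C=F$ and move backwards from time $t$. On meeting a ring at a site $I\in C$ with range $K$, replace $C$ by $C'$. By the memoryless property, the successive pairs $(I,K)$ have the law of the sketch. The rings met are the last rings before $t$ at the sites of $F$, together with their ancestors. By (b), there are finitely many.

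Every ring is the last one at its site before some rational time. So almost surely every ring has finitely many ancestors, and we can colour all rings recursively. A ring at $i$ uses its mark $U$ to sample from $p_i^K$, given the colours of its parents.

Let $X_t(i)$ be the colour of the last ring at $i$ at or before time $t$. The process $(X_t)$ is stationary in time. Let $\mu$ be the law of $X_0$. The exploration never looks at the marks $U$, so colouring the rings it meets, oldest first, is exactly the forward colouring. Thus the output of the sampler has the law of $X_0|_F$.

To start from $\eta$, give the colour $\eta(j)$ to every ring at $j$ with negative time, and colour the other rings recursively as before. This defines $(X^\eta_t)_{t\ge0}$. It is a time-homogeneous Markov process, because its evolution after time $s$ is obtained by the same rule from $X^\eta_s$ and the rings after $s$. It is Feller, because $X_t^\eta(i)$ almost surely depends on finitely many coordinates of $\eta$.

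If $g$ depends only on $F$, then $g(X^\eta_t)-g(\eta)$ is the sum of its jumps at the rings in $F\times(0,t]$. By (2), a ring $(i,s)$ recolours $i$ with conditional law $p_i(\cdot|X^\eta_{s-})$. Taking expectations with the compensation formula for Poisson processes gives (1).

Finally, $X_t=X_t^{X_0}$ for $t\geq0$, and $X_0$ is independent of the rings at positive times. So $\mu$ is invariant.

Lemma 2 with $D=0$ shows that $L$ determines the transition probabilities. With $\nu'_t\equiv\mu$, it gives the convergence statements, and hence the uniqueness of $\mu$. This proves (c).

### 3.5 Trajectories

Run the trajectory sampler on the same rings, starting from $(F,t)$. It meets precisely the rings in $F\times(0,t]$, the last ring before time $0$ at each site of $F$, and the ancestors of these rings. So it stops, and its forward colouring gives $(X_s|_F)_{0\le s\le t}$.

The variant meets a larger set of rings, also closed under taking parents, so it gives the same output if it stops. At negative times it is an ordinary sketch. It therefore suffices to show that it makes finitely many steps at positive times.

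Consider the sketch with no removals. Its sets $C_n$ increase and satisfy $\mathbb E|C_n|\le|F|+n\gamma$. By Fatou's lemma, $\liminf|C_{2n}|/n<\infty$ almost surely. If $\tau_n$ is the time taken by the first $n$ steps, then
$$\tau_{2n}-\tau_n\ \ge\ \frac{E_{n+1}+\dots+E_{2n}}{|C_{2n}|\,\sup_iM_i},$$
where the $E_j$ are independent exponential variables of mean one. By the law of large numbers, the right side almost surely does not tend to $0$. Hence $\tau_n\to\infty$, which proves (d). This last argument uses only $\gamma<\infty$.

## 4. Coding by rounding

Let $A_*=A\cup\{*\}$, where $*$ means "undecided". For $w,z\in A_*^B$, write $w\preceq z$ if $z(v)=w(v)$ whenever $w(v)\ne*$. Let $Q_n=\{-n,\dots,n\}^d$.

**Theorem 3.** *Let $X$ be a random element of $\Omega$. Suppose that on the same probability space there are random $Z_B\in A_*^B$, one for each finite $B\subset\mathbb Z^d$, such that:*

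* **(Z1)** *$Z_B\preceq Z_{B'}|_B\preceq X|_B$ whenever $B\subset B'$;*
* **(Z2)** *$Z_{B_1},\dots,Z_{B_r}$ are independent whenever $B_1,\dots,B_r$ are disjoint;*
* **(Z3)** *the law of $Z_{B+v}$ is the translate by $v$ of the law of $Z_B$;*
* **(Z4)** *$\mathbb P(Z_{Q_n}(v)=*)\to0$ for every $v$.*

*Then the law of $X$ has a finitary coding from the uniform i.i.d. field on $4|A|+4$ letters.*

View the letter at $v$ as a pair $(\beta_v,Y_v)$. Here $\beta_v$ is a fair bit, and $Y_v$ is independent of it and uniform on a set $S$ of size $2|A|+2$. The bits will define nested finite cells. The letters $Y_v$ will decide more and more colours as the cells grow.

### 4.1 Safe maps

Write $Y_B=(Y_v)_{v\in B}$. Call a deterministic map $h:S^B\to A_*^B$ *safe* if there is a coupling $(W,Z)$ of the laws of $h(Y_B)$ and $Z_B$ with $W\preceq Z$. The map $h\equiv*$ is safe.

**Gluing.** *Safe maps $h_1,\dots,h_r$ on disjoint sets $B_1,\dots,B_r$, applied side by side, form a safe map on the union $B$.*

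Indeed, given $(Z_B,Z_{B_1},\dots,Z_{B_r})$, draw $W_1,\dots,W_r$ independently, with $W_j$ following its conditional law given $Z_{B_j}$ in the $j$th coupling. By (Z2) the $W_j$ are independent, so together they have the law of the glued map. By (Z1), $W_j\preceq Z_{B_j}\preceq Z_B|_{B_j}$.

**Lemma 4 (rounding).** *Let $\theta=\frac{2|A|+1}{2|A|+2}$. For every safe map $h$ on $B$ there is a safe map $h^+$ on $B$ such that $h(y)\preceq h^+(y)$ for all $y$, and*
$$d_{\rm TV}\big(h^+(Y_B),Z_B\big)\le\theta^{|B|}.$$

*Proof.* Let $(W,Z)$ be a coupling showing that $h$ is safe. Put $T=|S|^{|B|}$ and $x(w,z)=T\,\mathbb P(W=w,Z=z)$.

The set $h^{-1}(w)$ has exactly $\sum_zx(w,z)$ elements. So it contains disjoint subsets of sizes $\lfloor x(w,z)\rfloor$, one for each $z$. Put $h^+=z$ on the subset for $z$, and keep $h^+=w$ on the elements left over. Since $x(w,z)=0$ unless $w\preceq z$, we have $h\preceq h^+$.

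Given $(W,Z)=(w,z)$, let $W^+=z$ with probability $\lfloor x(w,z)\rfloor/x(w,z)$, and let $W^+=w$ otherwise. Then $(W,W^+)$ has the law of $(h(Y_B),h^+(Y_B))$. Indeed, the first marginals agree, and both laws give mass $\lfloor x(w,z)\rfloor/T$ to each pair $(w,z)$ with $z\ne w$. Since $W^+\preceq Z$, the map $h^+$ is safe.

At each site, a pair $w\preceq z$ has one of the forms $(*,*)$, $(*,a)$ or $(a,a)$. So there are $(2|A|+1)^{|B|}$ such pairs, and
$$\mathbb P(W^+\ne Z)\le\sum_{w\preceq z}\frac{x(w,z)-\lfloor x(w,z)\rfloor}{T}\le\frac{(2|A|+1)^{|B|}}{T}=\theta^{|B|}.\qquad∎$$

### 4.2 Nested cells

Call a $\beta$-dependent map $\pi:\mathbb Z^d\to\mathbb Z^d$ *local* if $\pi(v)-v$ is a fixed function of $(\beta_{v+u})_{u\in Q_R}$, for some deterministic $R$. A local map moves points a bounded distance. Hence compositions of local maps are local. Also, the fibre of a local map containing $v$ has bounded diameter and is determined by the bits within a bounded distance of $v$.

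**Lemma 5.** *There are local maps $\pi_0=\mathrm{id},\pi_1,\pi_2,\dots$ such that, for $n\geq1$, each fibre of $\pi_n$ is a union of fibres of $\pi_{n-1}$, and $\pi_n$ is constant on $Q_n$ with probability at least $1-1/n$.*

*Proof.* Given $\pi_{n-1}$, choose $m$ such that $\pi_{n-1}(Q_n)\subset Q_m$ for every $\beta$. It suffices to find a local map $\sigma$ that is constant on $Q_m$ with probability at least $1-1/n$, and to put $\pi_n=\sigma\circ\pi_{n-1}$.

For large $k$, let $r=4^k$ and $\ell=(2d-1)k$. Call $u$ a *marker* if the bits at $u+e_1,\dots,u+\ell e_1$ all equal $1$. This has probability $2^{-\ell}=r^{1/2-d}$. Let $\sigma(v)$ be the lexicographically first marker in $v+Q_r$, or $v$ if there is none.

If $Q_{r-m}$ contains a marker and the shell $Q_{r+m}\setminus Q_{r-m}$ does not, then $\sigma$ is constant on $Q_m$. The shell has $O(r^{d-1})$ sites, so it contains a marker with probability $O(r^{-1/2})$. For large $k$, the cube $Q_{r-m}$ has at least $r^d/\ell$ sites with first coordinate divisible by $\ell$. These sites are markers independently, so the probability that none is a marker is at most $\exp(-r^{1/2}/\ell)$. Both bounds tend to $0$ as $k\to\infty$. ∎

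### 4.3 Proof of Theorem 3

Fix a choice $h\mapsto h^+$ in Lemma 4 that commutes with translations. By (Z3), we can do this by choosing it for the sets $B$ whose lexicographically first point is $0$, and translating.

Fix $\beta$, and call the nonempty fibres of $\pi_n$ the *$n$-cells*. We assign a safe map to each cell.

* Each $0$-cell gets the map $*$.
* For an $n$-cell, glue the maps of the $(n-1)$-cells inside it, and then apply $h\mapsto h^+$.

These maps depend on $\beta$ but not on $Y$. Define $\Phi_n\in A_*^{\mathbb Z^d}$ by applying the map of each $n$-cell $B$ to $Y_B$.

The map $(\beta,Y)\mapsto\Phi_n$ commutes with translations, and $\Phi_n(0)$ depends only on the input in a deterministic finite box. For every input, $\Phi_0\preceq\Phi_1\preceq\cdots$. So each coordinate changes at most once, and the limit $\Phi$ exists.

Fix a finite set $F$ and take $n$ with $F\subset Q_n$. Condition on a value of $\beta$ for which $Q_n$ lies in a single $n$-cell $B$. Since $Y$ is independent of $\beta$, Lemma 4 shows that the conditional law of $\Phi_n|_B$ is within $\theta^{|B|}\le\theta^{|Q_n|}$ of the law of $Z_B$. By (Z1), $Z_B|_F=X|_F$ unless $Z_{Q_n}$ has a $*$ in $F$. Therefore
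$$d_{\rm TV}(\Phi_n|_F,X|_F)\le\frac1n+\theta^{|Q_n|}+\sum_{v\in F}\mathbb P(Z_{Q_n}(v)=*),$$
and this tends to $0$ by (Z4). Hence $\Phi$ has the law of $X$.

In particular, almost surely $\Phi_n(0)\neq*$ for some $n$. Then $\Phi(0)$ takes the same value for every input that agrees with the given one on the box determining $\Phi_n(0)$. On the null set where some $*$ survives, replace each $*$ by a fixed colour. The resulting map is the required finitary coding. ∎

## 5. Proof of Theorem 1(e)

Since the rates are translation invariant, we may take $M_i$, $p_i$ and $p_i^k$ to be the translates of those at the origin. This leaves $L$ unchanged and preserves (H). The marked Poisson processes of Section 3.4 are then i.i.d. over the sites.

Take $X=X_0$. For $v\in B$, put $Z_B(v)=X_0(v)$ if the exploration from $(\{v\},0)$ stays inside $B$, and put $Z_B(v)=*$ otherwise.

Property (Z1) is immediate. The variable $Z_B$ is computed from the marked Poisson processes at the sites of $B$, by a rule that commutes with translations. This gives (Z2) and (Z3). The exploration stops and so visits finitely many sites, which gives (Z4). Theorem 3 now applies. ∎

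## 6. The side conditions cannot be dropped

In these examples $d=1$ and $A=\{0,1\}$. Each satisfies all the hypotheses written in [1].

**Exponential convergence without $\inf M_i>0$.** Let $M_i=1/(1+|i|)$. Let $p_i$ be uniform for $i\ne0$, and let
$$p_0(1|\eta)=\tfrac12+\sum_{k\ge1}8^{-k}\big(\eta(k)-\tfrac12\big).$$
Then $\gamma=23/49$. Start from all ones, and let $u_k(t)+\frac12$ be the probability that site $k$ has colour $1$ at time $t$. We have $u_k(t)=\frac12e^{-t/(k+1)}$ for $k\ge1$, and $u_0'=-u_0+\sum_{k\ge1}8^{-k}u_k$. Hence
$$u_0(t)\ge\tfrac12\,8^{-k}(1-e^{-t})\,e^{-t/(k+1)}\qquad\text{for every }k\geq1.$$
So $u_0(t)$ tends to $0$ more slowly than any exponential.

**The variant without $\sup M_i<\infty$.** Let $M_i=2^{|i|}$ and $p_i(1|\eta)=\frac38+\frac14\eta(i+1)$. Then $\gamma=3/4$. Start from $F=\{0\}$. With no removals, the right endpoint of $C$ moves from $j$ to $j+1$ at rate $2^j/4$. It reaches infinity within time $t$ with positive probability.

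**Coding without translation invariance.** Let each $p_i$ be independent of $\eta$, with $p_0\ne p_1$. Then $\gamma=0$ and $\mu=\bigotimes_ip_i$. This measure is not translation invariant, so it has no coding from an i.i.d. field.
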